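\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}[1]{\Z/#1\Z}

\title{A short construction of balanced Steinhaus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Steinhaus triangle modulo $m$, each entry below the first row is the sum in $\Zn{m}$ of the two entries above it. The triangle is balanced when all residues occur equally often. Chappelon proved in 2025 that, for every $m$, some $12m$-tuple generates a balanced triangle however many times it is repeated, which settled the weak Molluzzo problem. We give a short proof of this theorem that can be checked entirely by hand. One formula, made of three coefficients of a power series over the Eisenstein integers, provides the tuple for every modulus. Balance follows from a congruence for binomial coefficients and an $8\times8$ table of values of a quartic polynomial.
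\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $m$ is a positive integer and $\mu$ is its largest odd divisor. The exponent of $2$ in a positive integer $N$ is written $\nu(N)$.

\begin{defn}[Balanced Steinhaus triangles]
A family $(a_{i,j})$ in $\Zn{m}$, indexed by the integers $i,j\ge0$ with $i+j<n$, is a \emph{Steinhaus triangle of size $n$} if
\begin{equation}\label{eq:pascal}
a_{i+1,j}=a_{i,j}+a_{i,j+1}
\end{equation}
whenever $i+j<n-1$. Its \emph{first row} $(a_{0,0},\ldots,a_{0,n-1})$ determines the other entries. A finite family in $\Zn{m}$, such as a triangle, is \emph{balanced} if all $m$ residues occur in it equally often.
\end{defn}

Steinhaus \cite{Steinhaus} for $m=2$, and Molluzzo \cite{Molluzzo} for general $m$, asked whether a balanced triangle of size $n$ exists as soon as $m$ divides $n(n+1)/2$. The answer is yes for $m=2$ by Harborth \cite{Harborth}, for the powers of $3$ by Chappelon \cite{C08}, and for $m=4$ by Chappelon and Eliahou \cite{CE12}. Further cases and two counterexamples are listed in \cite{C25}. A less demanding question was raised in \cite{CE12}.

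\begin{prob}[Weak Molluzzo Problem]
Is the number of balanced Steinhaus triangles infinite for every modulus $m$?
\end{prob}

Chappelon answered it first for odd $m$ \cite{C08,C11}, and then in general by the following theorem.

\begin{thm}[Chappelon \cite{C25}]\label{thm:main}
Let $m\ge1$. There is a $12m$-tuple $A_m$ in $\Zn{m}$ such that, for each integer $\lambda\ge0$, the concatenation ${A_m}^\lambda$ of $\lambda$ copies of $A_m$ is the first row of a balanced Steinhaus triangle of size $12\lambda m$.
\end{thm}

The proof in \cite{C25} is the only earlier one that we know. It starts from interlacings of $24$ arithmetic progressions found by computer. Their orbits modulo powers of two are controlled through congruences and kernels for explicit $24\times24$ and $24\times48$ matrices, and balance is obtained by an induction whose initial cases are counts in triangles of size up to $96$. Odd moduli and general even moduli then need further arguments.

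We prove Theorem~\ref{thm:main} from a closed formula valid for all $m$. The array that it defines is invariant under a rotation of order $3$, and this reduces the count in a triangle to sums over complete periods of rows. These sums are evaluated by translating each row along itself. No matrices, induction on the modulus or machine computations are involved, and no result of the papers cited above is used.

Several ideas are nevertheless Chappelon's. Changing the sign in \eqref{eq:pascal} and returning to \eqref{eq:pascal} by antisymmetry is taken from \cite[Section~2]{C25}. The effect of translations by $3\cdot2^s$ is also the key to \cite[Sections~9 and~11]{C25}. Adding $\mu$ times a solution for the powers of two to $4$ times a solution for the odd moduli is the device of \cite[Section~13]{C25}. For odd $m$ and for $m\in\{2,4\}$, our tuples are among those of \cite{C25} (see Remark~\ref{rem:examples}). What is new is the power series formula, and the verification by row sums that it makes possible.

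Section~\ref{sec:prelim} contains two counting lemmas. The array is defined in Section~\ref{sec:orbit} and its translations are studied in Section~\ref{sec:period}. The row sums are evaluated in Section~\ref{sec:rows}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Balance will be detected by the usual test with roots of unity.

\begin{lem}\label{lem:roots}
A finite family $(c_i)$ in $\Zn{m}$ is balanced if $\sum_i\zeta^{c_i}=0$ for every complex number $\zeta\ne1$ with $\zeta^m=1$.
\end{lem}

\begin{proof}
Let $M_r$ be the multiplicity of the residue $r$. The polynomial $\sum_{r=0}^{m-1}M_rX^r$ vanishes at the $m-1$ roots of $1+X+\cdots+X^{m-1}$, so it is a constant multiple of that polynomial.
\end{proof}

A sum over a triangle can be recovered from sums over lines. The reason is the familiar fact that the carry in an addition modulo $n$ is an affine function of the residues involved.

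\begin{lem}\label{lem:lines}
Let $n\ge1$, and let $f$ be a complex function on
$$
G_n=\left\{(i,j,k)\in\{0,\ldots,n-1\}^3\ \middle|\ i+j+k\equiv-1\pmod n\right\}.
$$
For $0\le r<n$, put $L_r=\sum_{i=r}f+\sum_{j=r}f+\sum_{k=r}f$, all sums being taken in $G_n$. Then
$$
\sum_{i+j+k=n-1}f(i,j,k)=\frac1n\sum_{r=0}^{n-1}\left(\frac{2n-1}{3}-r\right)L_r .
$$
\end{lem}

\begin{proof}
On the right, $f(i,j,k)$ has coefficient $(2n-1-i-j-k)/n$. In $G_n$ the sum $i+j+k$ is either $n-1$ or $2n-1$, and the coefficient is accordingly $1$ or $0$.
\end{proof}

\section{A symmetric orbit}\label{sec:orbit}

We now define the array from which the triangles will be cut. It has three indices, one for each side of a triangle.

\begin{nota}
Let $\omega$ be a primitive complex cube root of unity, so that $1+\omega+\omega^2=0$. For $\xi=\alpha+\beta\omega$ with $\alpha,\beta$ rational, put
$$
\kappa(\xi)=\beta=\frac{\xi-\bar\xi}{\omega-\bar\omega}.
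$$
For $(x,y,z)\in\Z^3$, define $e_k=e_k(x,y,z)\in\Z[\omega]$ by the identity of formal power series
$$
(1+t)^x(1+\omega t)^y(1+\omega^2t)^z=\sum_{k\ge0}e_kt^k,
$$
and let $P_{x,y,z}(t)$ be this series multiplied by $\omega^{y-z}$. Finally, let
$$
\Lambda=\left\{(x,y,z)\in\Z^3\ \middle|\ x+y+z\equiv2\pmod3\right\}.
$$
\end{nota}

\begin{defn}[The orbit]\label{def:b}
For $(x,y,z)\in\Z^3$, let
$$
b(x,y,z)=\kappa\bigl(\ell(P_{x,y,z})\bigr),
\qquad\text{where}\qquad
\ell\Bigl(\sum_{k\ge0}p_kt^k\Bigr)=\frac43\,p_1+\mu\,p_4+4\mu\,p_{10}.
$$
\end{defn}

The term $p_1$ deals with the odd part of $m$ and the term $p_4$ with the power of two. The term $p_{10}$ serves only to cancel one unwanted term in Lemma~\ref{lem:binom}.

\begin{prop}\label{prop:sym}
For all $(x,y,z)\in\Z^3$, the following hold.
\begin{enumerate}[i)]
\item $b(x+1,y,z)+b(x,y+1,z)+b(x,y,z+1)=0$.
\item $b(x,z,y)=-b(x,y,z)$.
\item If $(x,y,z)\in\Lambda$, then $b(z,x,y)=b(x,y,z)$, and this number is an integer.
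\end{enumerate}
\end{prop}

\begin{proof}
Adding $1$ to $x$, $y$ or $z$ multiplies $P_{x,y,z}$ by $1+t$, $\omega+\omega^2t$ or $\omega^2+\omega t$. These three factors add up to $0$, which gives i). Exchanging $y$ and $z$ conjugates the coefficients of $P_{x,y,z}$, which gives ii).

On $\Lambda$ we have $P_{z,x,y}(t)=\omega^{x-2y+z}P_{x,y,z}(\omega t)=\omega^2P_{x,y,z}(\omega t)$. Hence $P_{z,x,y}$ and $P_{x,y,z}$ have the same coefficient of $t^k$ when $k\equiv1\pmod3$, and so $b(z,x,y)=b(x,y,z)$. Two coordinates of a point of $\Lambda$ are congruent modulo $3$, since otherwise $3$ would divide $x+y+z$. To prove integrality we may therefore assume that $y\equiv z\pmod 3$. As $e_1=x+\omega y+\omega^2z$, we have
\begin{equation}\label{eq:class}
b(x,y,z)=4\,\frac{y-z}{3}+\mu\,\kappa(e_4)+4\mu\,\kappa(e_{10})
\qquad\text{when } y\equiv z\pmod3,
\end{equation}
and this is an integer.
\end{proof}

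\section{Periodicity of the orbit}\label{sec:period}

The aim of this section is to describe how $b$ changes under translations by multiples of $12$.

\begin{nota}
For a positive multiple $N$ of $12$, put
$$
\delta_N=\frac{4N}{3}+\mu\binom N4
\qquad\text{and}\qquad
q_N=\begin{cases}2^{\nu(N)}&\text{if } 8\mid N,\\ 2&\text{otherwise.}\end{cases}
$$
\end{nota}

\begin{prop}\label{prop:shift}
On $\Lambda$, the residue of $b$ modulo $m$ is $12m$-periodic in each variable. Moreover, for $(x,y,z)\in\Lambda$ and any positive multiple $N$ of $12$, we have, modulo $q_N\mu$,
\begin{equation}\label{eq:shift}
b(x,y+N,z-N)-b(x,y,z)\equiv
\begin{cases}2\delta_N&\text{if } y\equiv z\pmod3,\\ -\delta_N&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

Both assertions come from one congruence.

\begin{lem}\label{lem:binom}
Let $N$ be a positive multiple of $12$, let $\theta\in\{1,\omega,\omega^2\}$ and let $P=\sum p_kt^k$ have coefficients in $\Z[\omega]$. Then, in $\Z[\omega]$,
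$$
\ell\bigl((1+\theta t)^NP\bigr)-\ell(P)\equiv\delta_N\,\theta\,p_0\pmod{q_N\mu}.
$$
\end{lem}

\begin{proof}
The left-hand side equals
$$
\frac{4N}{3}\,\theta p_0+\mu\sum_{k=1}^{4}\binom Nk\theta^kp_{4-k}+\mu\sum_{k=1}^{10}4\binom Nk\theta^kp_{10-k}.
$$
Let $s=\nu(N)$. We have $\binom Nk=\frac Nk\binom{N-1}{k-1}$, and $\binom{N-1}{k-1}=\prod_{i=1}^{k-1}\frac{N-i}{i}$ is odd for $k\le2^s$, because $\nu(N-i)=\nu(i)$ for $0<i<2^s$. Thus, for $1\le k\le N$,
\begin{equation}\label{eq:val}
\nu\left(\binom Nk\right)\ge s-\nu(k),\qquad\text{with equality if } k\le2^s.
\end{equation}
Modulo $2^s\mu$, this leaves only $k=2$ and $k=4$ in the first sum, and $k=8$ in the second. Since $\theta^4=\theta$ and $\theta^8=\theta^2$, the left-hand side is congruent to
$$
\delta_N\,\theta p_0+\mu\left[\binom N2+4\binom N8\right]\theta^2p_2 .
$$
If $s=2$, both terms in the bracket are even. If $s\ge3$, both are odd multiples of $2^{s-1}$, by \eqref{eq:val}. In either case $q_N$ divides the bracket.
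\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Since $3\mid N$, adding $N$ to $x$, $y$ or $z$ multiplies $P_{x,y,z}$ by $(1+\theta t)^N$, with $\theta=1$, $\omega$ or $\omega^2$ respectively. For $N=12m$, both $q_N\mu$ and $\delta_N=16m+3m\mu\binom{12m-1}{3}$ are multiples of $m$, so Lemma~\ref{lem:binom} gives the periodicity.

For \eqref{eq:shift}, apply the lemma to $P_{x,y,z-N}$, whose constant term is $\omega^{y-z}$, once with $\theta=\omega$ and once with $\theta=\omega^2$. By subtraction, the left-hand side of \eqref{eq:shift} is congruent to
$$
\delta_N\,\kappa\bigl((\omega-\bar\omega)\,\omega^{y-z}\bigr)=\delta_N\left(\omega^{y-z}+\omega^{z-y}\right).
$$
The last factor is $2$ if $y\equiv z\pmod 3$, and $-1$ otherwise.
\end{proof}

\section{Row sums}\label{sec:rows}

For the whole of this section, fix a positive multiple $n$ of $12m$ and a root of unity $\zeta$ whose order $d>1$ divides $m$.

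\begin{nota}[Row sums]
For $x\in\Z$, let
$$
R_x=\sum_{y\bmod n}\zeta^{\,b(x,y,z)},\qquad\text{where } z=35-x-y .
$$
The points $(x,y,z)$ lie in $\Lambda$, so the sum is well defined by Proposition~\ref{prop:shift}. Write $R_x=R'_x+R''_x$, where $R'_x$ collects the terms with $y\equiv z\pmod3$.
\end{nota}

Let $N$ be a positive multiple of $12$ such that $d\mid q_N\mu$. The substitution $y\mapsto y+N$ permutes the terms of $R'_x$, and also those of $R''_x$. Therefore \eqref{eq:shift} gives
\begin{equation}\label{eq:eigen}
R'_x=\zeta^{2\delta_N}R'_x\qquad\text{and}\qquad R''_x=\zeta^{-\delta_N}R''_x .
\end{equation}
This disposes of all orders but two.

\begin{prop}\label{prop:large}
If $d\notin\{2,4\}$, then $R_x=0$ for all $x\in\Z$.
\end{prop}

\begin{proof}
Take $N=3\cdot2^s$ with $s=\max(3,\nu(d))$, so that $d$ divides $q_N\mu=2^s\mu$. The integer $\delta_N=2^{s+2}+\mu\binom N4$ is prime to $\mu$, and $\nu(\delta_N)=s-2$ by \eqref{eq:val}. If $d$ divided $2\delta_N$, it would divide $\gcd(2\delta_N,2^s\mu)=2^{s-1}$. This would force $s=3$ and $d\mid4$, which is excluded. Hence $\zeta^{2\delta_N}\ne1$ and $\zeta^{-\delta_N}\ne1$, and \eqref{eq:eigen} yields $R'_x=R''_x=0$.
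\end{proof}

For the two remaining orders, the cancellation takes place between different rows.

\begin{prop}\label{prop:small}
If $d\in\{2,4\}$, then $R_{x+2d}=-R_x$ for all $x\in\Z$, and
$$
\sum_{x=0}^{2d-1}\left(R_x+2R_{x+18}\right)=0 .
$$
\end{prop}

To prove this, we need the integer $h(x,y,z)=\kappa\bigl(e_4(x,y,z)\bigr)$ explicitly on one plane.

\begin{lem}\label{lem:quartic}
If $x+y+z=3$ and $v=y-z$, then
$$
h(x,y,z)=\frac{3xv}{16}\left(3(x-2)^2+1-v^2\right).
$$
\end{lem}

\begin{proof}
The logarithm of $\sum e_kt^k$ is $\sum_{k\ge1}(-1)^{k-1}\sigma_kt^k/k$, where $\sigma_k=x+\omega^ky+\omega^{2k}z$. Put $w=\sigma_1$. Then $\sigma_2=\bar w$, $\sigma_3=3$ and $\sigma_4=w$, so that Newton's formula reads
$$
24e_4=\sigma_1^4-6\sigma_1^2\sigma_2+3\sigma_2^2+8\sigma_1\sigma_3-6\sigma_4
=w^4-6w^2\bar w+3\bar w^2+18w .
$$
Let $u=w+\bar w=3x-3$. We have $\kappa(w)=v$, $\kappa(\bar w^2)=-uv$ and $\kappa(w^4)=uv(u^2-2w\bar w)$. Hence
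$$
24h=v\left(u^3-3u+18-2(u+3)w\bar w\right)=v(u+3)\left(u^2-3u+6-2w\bar w\right).
$$
Substituting $4w\bar w=u^2+3v^2$ and $u=3x-3$ gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The integer $\delta_{12}=16+495\mu$ is odd, and $\delta_{24}=32+10626\mu\equiv2\pmod4$. So \eqref{eq:eigen} with $N=6d$ gives $R''_x=-R''_x$, that is, $R_x=R'_x$. By \eqref{eq:class}, the terms of $R'_x$ are $\eta^{h(x,y,z)}$, where $\eta=\zeta^\mu$ again has order $d$.

For $\theta^3=1$ and $d\in\{2,4\}$, we have $(1+\theta t)^{2d}\equiv1+\frac d2\theta t^4$ modulo $d$ and $t^5$. Thus, modulo $d$, adding $2d$ to $x$ does not change $h$, while adding $2d$ to $y$ or to $z$ adds $d/2$ to $h$. Consequently $\eta^h$ is invariant under the translations $(0,8,-8)$ and $(0,0,-32)$, and changes sign under $(2d,0,-2d)$. In $R'_x$ the index $y$ runs through one class modulo $3$. As $m$ is even, $24$ divides $n$, and $y$ meets each class modulo $8$ exactly $n/24$ times. It follows that
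$$
R_x=\frac n{24}\,\rho_x,\qquad\text{where}\qquad\rho_x=\sum_{y\bmod8}\eta^{\,h(x,y,3-x-y)},
$$
and that $\rho_{x+2d}=-\rho_x$. This is the first assertion.

In $\rho_x$, we may let $v=2y+x-3$ run through $1,3,\ldots,15$ if $x$ is even, and through $0,2,\ldots,14$ if $x$ is odd. Lemma~\ref{lem:quartic} gives the following values, listed by increasing $v$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|cccccccc|c|c|}
\hline
x & h & \multicolumn{8}{c|}{h\bmod 4} & \rho_x\ (d=2) & \rho_x\ (d=4)\\
\hline
0 & 0              & 0&0&0&0&0&0&0&0 & 8  & 8\\
1 & 3v(4-v^2)/16   & 0&0&3&0&2&0&1&0 & 4  & 4\\
2 & 3v(1-v^2)/8    & 0&3&3&2&2&1&1&0 & 0  & 0\\
3 & 9v(4-v^2)/16   & 0&0&1&0&2&0&3&0 & 4  & 4\\
4 & 3v(13-v^2)/4   & 1&1&3&3&1&1&3&3 & -8 & 0\\
5 & 15v(28-v^2)/16 & 0&1&1&3&2&1&3&3 & -4 & 0\\
6 & 9v(49-v^2)/8   & 2&3&3&0&0&1&1&2 & 0  & 0\\
7 & 21v(76-v^2)/16 & 0&1&3&3&2&1&1&3 & -4 & 0\\
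\hline
\end{array}
$$
For both orders, $\sum_{x=0}^{2d-1}\rho_x=16$ and $\rho_0+\rho_1=12$. Since $\rho_{x+2d}=-\rho_x$ and $4d$ divides $16$,
$$
\sum_{x=0}^{2d-1}\rho_{x+18}=\sum_{x=0}^{2d-1}\rho_{x+2}=16-2(\rho_0+\rho_1)=-8 .
$$
The second assertion is now the equality $16+2\cdot(-8)=0$.
\end{proof}

\section{Proof for every modulus}\label{sec:proof}

It remains to place the triangle in the orbit. Two of its sides are moved by $18$. This number is $0$ modulo $3$, which keeps the triangle in $\Lambda$, and $2$ modulo $16$, which produced the cancellation above.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i,j\ge0$, let $a_{i,j}$ be the residue modulo $m$ of the integer
$$
(-1)^i\,b(i,\,j+18,\,17-i-j).
$$
Proposition~\ref{prop:sym}~i), at the point $(i,j+18,16-i-j)$, shows that \eqref{eq:pascal} holds. By Proposition~\ref{prop:shift}, the row $i=0$ is the periodic repetition of
$$
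A_m=\bigl(b(0,\,j+18,\,17-j)\bmod m\bigr)_{j=0}^{12m-1}.
$$
The case $\lambda=0$ is trivial, so let $\lambda\ge1$ and $n=12\lambda m$. The Steinhaus triangle with first row ${A_m}^\lambda$ is then $(a_{i,j})_{i+j<n}$.

With $k=n-1-i-j$, periodicity gives $a_{i,j}\equiv(-1)^ib(i,j+18,k+18)\pmod m$. Exchanging $j$ and $k$ permutes the positions in row $i$ and, by Proposition~\ref{prop:sym}~ii), changes the sign of $b$. Hence the factor $(-1)^i$ has no effect on multiplicities.

Let $\zeta$ be a root of unity whose order $d>1$ divides $m$, and apply Lemma~\ref{lem:lines} to $f(i,j,k)=\zeta^{\,b(i,j+18,k+18)}$. On $G_n$ the three arguments of $b$ add up to $35$ modulo $n$, so the sum of $f$ over $i=r$ is $R_r$. By Proposition~\ref{prop:sym}~iii), the sums over $j=r$ and over $k=r$ both equal $R_{r+18}$. Therefore
$$
n\sum_{i+j<n}\zeta^{a_{i,j}}=\sum_{r=0}^{n-1}\left(\frac{2n-1}{3}-r\right)L_r,
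\qquad\text{with}\quad L_r=R_r+2R_{r+18}.
$$

\emph{Case 1: $d\notin\{2,4\}$.} Every $L_r$ is zero by Proposition~\ref{prop:large}.

\emph{Case 2: $d\in\{2,4\}$.} Since $4d$ divides $n$, we can cut the range of $r$ into blocks of length $4d$, and pair $r$ with $r+2d$ inside each block. By Proposition~\ref{prop:small}, we have $L_{r+2d}=-L_r$, and each block contributes $2d\,(L_0+\cdots+L_{2d-1})=0$.

In both cases $\sum_{i+j<n}\zeta^{a_{i,j}}=0$, and the triangle is balanced by Lemma~\ref{lem:roots}.
\end{proof}

We close by comparing the tuples $A_m$ with known ones. This plays no part in the proof.

\begin{rem}\label{rem:examples}
For odd $m$, only $p_1$ contributes in Definition~\ref{def:b}. The tuple $A_m$ is then $4$ times the beginning of the sequence $-6,1,5,-7,3,4,\ldots$, which interlaces three arithmetic progressions with differences $-1,2,-1$. Such sequences go back to \cite{C11}, and this one belongs to the family of \cite[Section~12]{C25}.

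For $m\in\{2,4\}$, only $p_4$ contributes. The polynomial $e_4(0,y,3-y)$ has leading term $9y^4/24$ and vanishes at $y=0,1,2,3$, so it equals $9\binom y4$. As $e_4$ is $16$-periodic modulo $4$ in each variable, the entry of index $j$ in $A_m$ is $\binom{j+2}{4}$, $0$ or $-\binom{j+2}{4}$, according as $j\equiv0$, $1$ or $2\pmod3$. In particular
$$
A_2=001101000001100000101100,
$$
which is the binary tuple of \cite[Section~11]{C25}, and $A_4$ is the solution associated there with the tuple $-X_2$. These two solutions, first found by computer search, are thus given by binomial coefficients.
\end{rem}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{9}

\bibitem{C08}
J.~Chappelon.
On a problem of Molluzzo concerning Steinhaus triangles in finite cyclic groups.
\emph{Integers}, 8:\#A37, 2008.

\bibitem{C11}
J.~Chappelon.
A universal sequence of integers generating balanced Steinhaus figures modulo an odd number.
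\emph{J. Combin. Theory Ser. A}, 118(1):291--315, 2011.

\bibitem{C25}
J.~Chappelon.
Balanced Steinhaus triangles.
Preprint, arXiv:2508.05159, 2025.

\bibitem{CE12}
J.~Chappelon and S.~Eliahou.
On the problem of Molluzzo for the modulus 4.
\emph{Integers}, 12:\#A18, 2012.

\bibitem{Harborth}
H.~Harborth.
Solution of Steinhaus's problem with plus and minus signs.
\emph{J. Combin. Theory Ser. A}, 12:253--259, 1972.

\bibitem{Molluzzo}
J.~C. Molluzzo.
Steinhaus graphs.
In \emph{Theory and Applications of Graphs (Kalamazoo, 1976)}, volume 642 of \emph{Lecture Notes in Math.}, pages 394--402. Springer, 1978.

\bibitem{Steinhaus}
H.~Steinhaus.
\emph{One Hundred Problems in Elementary Mathematics}.
Basic Books, New York, 1964.

\end{thebibliography}

\end{document}
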